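# Wedge-Locality with Bound States: A Short Proof for All Particle Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar factorizing S-matrix with bound state poles, Tanimoto showed that the candidate wedge observables commute strongly and generate a Borchers triple, provided that the sum of the left and right bound state operators is essentially self-adjoint. He verified this hypothesis for at most two particles, under an additional inequality on the S-matrix. We give a short proof of both results. It does not use the inequality and yields self-adjointness for every particle number, so the Borchers triple is obtained unconditionally.

## 1 Introduction

Our aim is to construct the wedge algebras of two-dimensional integrable quantum field theories whose S-matrix has poles in the physical strip.

For S-matrices without such poles, Lechner [8, 9] carried out a proposal of Schroer [11] and obtained these algebras from a pair of fields $\phi,\phi'$. Poles destroy the commutativity of this pair. Cadamuro and Tanimoto [2] restored it in the weak sense by adding bound state operators $\chi,\chi'$, and Tanimoto [12] found self-adjoint extensions of their one-particle components. In [13] he proved the following.

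- If $\chi_n+\chi_n'$ is essentially self-adjoint for every particle number $n$, then $\phi+\chi$ and $\phi'+\chi'$ commute strongly and give rise to a Borchers triple [13, Corollary 3.4, Theorem 3.6].
- This hypothesis holds for $n=1$, and for $n=2$ if $\operatorname{Re}S(\theta+\frac{2\pi i}3)\ge0$ [13, Propositions 4.5, 4.9].

The case $n\ge3$ was left open, and we know of no later work that settles it or shortens these proofs.

Theorem 2.2 below contains both statements and covers all $n$. Three changes shorten the argument.

1. We prove self-adjointness by cutting off the one-particle operators at height $M$ and establishing an estimate uniform in $M$. The estimate says that $S$-symmetrization cannot make the cut-off bound state term small. Its proof concerns only bounded operators and never meets the poles.
2. We prove strong commutativity by showing that $(\phi+\chi)+i(\phi'+\chi')$ has a normal closure. This replaces the Driessler–Fröhlich theorem [4] and the bounds on $\chi_n$ that had to be uniform in $n$.
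3. We prove weak commutativity with functions of one complex variable. The tube domains of [13, Appendix E] are not needed.

Several ideas come from earlier work. The cancellations behind weak commutativity, including the role of $S(0)=-1$, are those of [2, 13]. The cyclicity argument is from [2]. The covariance argument and the bound on the cross term in Lemma 4.3 adapt [13, Lemma 3.5, Proposition 3.3]. Solving an equation for a sum of operators through bounded approximations is the method of Brezis, Crandall and Pazy [1]. Cutting off the particle number goes back to Ginibre and Velo [6] (see also [5]), and Lemma 4.1 is a Combes–Thomas estimate [3]. The induction in Proposition 4.2 resembles the cluster decompositions of many-body scattering theory [7]. No result of [2, 12, 13] is used in the proofs.

Section 2 sets up the operators and states the theorem. Section 3 derives strong commutativity and the Borchers triple from the statement about $\chi_n$ and $\chi_n'$. Section 4, which is independent of Section 3, proves that statement.

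## 2 Preliminaries

Inner products are linear in the second argument. Bounded functions are identified with multiplication operators. We write $\omega=\pi/3$.

### 2.1 Borchers triples

Let $W_{\rm R}=\{x\in\mathbb R^2:x_1>|x_0|\}$ and $W_{\rm L}=-W_{\rm R}$. Let $\mathcal M$ be a von Neumann algebra, $U$ a positive energy representation of the proper orthochronous Poincaré group, and $\Omega$ a $U$-invariant vector. They form a *Borchers triple* if $\Omega$ is cyclic and separating for $\mathcal M$, and $U(x,\lambda)\mathcal MU(x,\lambda)^*\subset\mathcal M$ for all $x\in\overline{W_{\rm R}}$ and $\lambda\in\mathbb R$.

### 2.2 The scattering function

We fix a meromorphic function $S$ on $\mathbb C$ with the following properties.

- *Unitarity:* $\overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)$ for real $\theta$.
- *Crossing:* $S(i\pi-\zeta)=S(\zeta)$.
- *Bootstrap:* $S(\zeta)=S(\zeta+i\omega)S(\zeta-i\omega)$.
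- *Poles:* in the physical strip $0<\operatorname{Im}\zeta<\pi$, the only poles are simple ones at $i\omega$ and $2i\omega$, and $S$ is bounded away from them. The residue $R$ at $2i\omega$ lies in $i\mathbb R_+$.
- *Value at zero:* $S(0)=-1$.
- *Regularity:* $S$ is bounded on $|\operatorname{Im}\zeta|\le\kappa$ for some $0<\kappa<\omega$.

These are (S1)–(S6) and part of (S9) in [13]. We do not use (S7), (S8) or the finiteness of the number of zeros. The S-matrices of the Bullough–Dodd model are examples [2].

Put $c=\sqrt{2\pi|R|}$. By crossing, the residue at $i\omega$ is $-R=c^2/(2\pi i)$.

### 2.3 The Fock space

The symmetric group acts unitarily on $L^2(\mathbb R^n)$ by $D(\sigma)=S^\sigma F_\sigma$ [8], where
$$(F_\sigma\Psi)(\theta_1,\dots,\theta_n)=\Psi(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)}),\qquad S^\sigma=\prod_{j<k,\ \sigma(j)>\sigma(k)}S(\theta_{\sigma(j)}-\theta_{\sigma(k)}).$$
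Invariant vectors are called *$S$-symmetric*. They form the space $\mathcal H_n$, with projection $P_n=\frac1{n!}\sum_\sigma D(\sigma)$. We set $\mathcal H=\bigoplus_n\mathcal H_n$ with $\mathcal H_0=\mathbb C\Omega$.

Let $\rho_k$ be the cycle with $\rho_k(1)=k$ and $\rho_k(j)=j-1$ for $2\le j\le k$. Then $S^{\rho_k}=\prod_{j<k}S(\theta_k-\theta_j)$.

**Lemma 2.1.** *Let $0\le k\le n$. Suppose that $X$ is $S$-symmetric in the variables $2,\dots,n$, and that $Y$ is $S$-symmetric separately in $1,\dots,k$ and in $k+1,\dots,n$. Then*
$$n\langle Y,P_nX\rangle=k\langle Y,X\rangle+(n-k)\langle Y,D(\rho_{k+1})X\rangle,$$
*where the last term is absent if $k=n$.*

*Proof.* A permutation $\sigma$ has the form $\alpha\beta$ if $\sigma(1)\le k$, and $\alpha\rho_{k+1}\beta$ otherwise, where $\alpha$ preserves $\{1,\dots,k\}$ and $\beta(1)=1$. We have $D(\alpha)Y=Y$ and $D(\beta)X=X$. Each value of $\sigma(1)$ occurs $(n-1)!$ times. ∎

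Let $p(\theta)=m(\cosh\theta,\sinh\theta)$ with $m>0$, and $p\cdot x=p_0x_0-p_1x_1$. The representation $U$ is the second quantization of $(U_1(x,\lambda)\psi)(\theta)=e^{ip(\theta)\cdot x}\psi(\theta-\lambda)$, and it has positive energy. The conjugation $(J\Psi)(\theta_1,\dots,\theta_n)=\overline{\Psi(\theta_n,\dots,\theta_1)}$ commutes with $P_n$ and satisfies $JU(x,\lambda)J=U(-x,\lambda)$.

For $\xi,\eta\in\mathcal H_1$ and $\Psi\in\mathcal H_{n-1}$, put
$$z^\dagger(\xi)\Psi=\sqrt n\,P_n(\xi\otimes\Psi),\qquad z'^\dagger(\eta)\Psi=\sqrt n\,P_n(\Psi\otimes\eta).$$
Let $z(\xi)$ and $z'(\eta)$ be the adjoints on finite-particle vectors. Lechner's fields are $\phi(\xi)=z^\dagger(\xi)+z(\xi)$ and $\phi'(\eta)=z'^\dagger(\eta)+z'(\eta)$.

### 2.4 The bound state operators

We write $H^2(\alpha,\beta)$ and $H^\infty(\alpha,\beta)$ for the Hardy spaces of the strip $\alpha<\operatorname{Im}\zeta<\beta$, and identify their elements with boundary values. Put
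$$g^{[s]}(\zeta)=g(\zeta+is\omega),\qquad q=-i\omega\frac{d}{d\theta}.$$
By the Paley–Wiener theorem, $e^{sq}g=g^{[-s]}$, and the domain of $e^{sq}$ is the $H^2$ space of the strip between $\mathbb R$ and $\mathbb R-is\omega$. (In [13], $e^q$ is called $\Delta_1^{1/6}$.) We use three standard consequences.

- $H^2(\alpha,0)\cap H^2(0,\beta)=H^2(\alpha,\beta)$.
- The $L^2$ norm of an $H^2$ function on a horizontal line is at most the larger of its two boundary norms.
- If $w$ is bounded and analytic between $\mathbb R$ and $\mathbb R-is\omega$, then $e^{sq}we^{-sq}$ equals the bounded operator $w^{[-s]}$ on $\operatorname{Dom}e^{-sq}$. The same holds along any direction in $\mathbb R^n$.

Let $\mathcal V_0$ be the set of nonzero $\xi=\underline\xi^2\in H^2(0,\pi)$, where $\underline\xi\in H^\infty(0,\pi)$ and $\underline\xi(\theta+i\pi)=\overline{\underline\xi(\theta)}$. It is total in $\mathcal H_1$, because it contains all real translates of $e^{-(\zeta-i\pi/2)^2}$.

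For $\xi\in\mathcal V_0$, define $u\in H^\infty(-\omega,0)$, up to a constant phase, by its inner–outer factorization [10, Chapter 17]. Its inner factor is that of $\underline\xi^{[2]}$ on this strip. Its modulus is $1$ on $\mathbb R$, and $|u^{[-1]}|=c|\xi^{[1]}|$ on $\mathbb R$. The one-particle bound state operator of [12, 13] is the positive self-adjoint operator
$$a=a(\xi)=\bar u\,e^q\,u .$$

Let $u^\#(\zeta)=\overline{u(\bar\zeta-i\omega)}$. The function $\underline\xi^{[2]}$ is invariant under $\#$. Hence $uu^\#$ and $c\xi^{[2]}$ have the same inner factor and the same boundary moduli, and both are nonnegative on the middle line. They are therefore equal. Since $u^\#$ has the lower boundary value $\bar u$, we obtain
$$\xi^{[2]}f\in H^2(-\omega,0),\qquad af=c\,e^q(\xi^{[2]}f)\qquad(f\in\operatorname{Dom}a).\tag{2.1}$$

For $\eta\in J\mathcal V_0$, put $b=Ja(J\eta)J$. Then $b=\bar v\,e^{-q}v$ with $v\in H^\infty(0,\omega)$ of modulus $1$ on $\mathbb R$, and
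$$\eta^{[-2]}g\in H^2(0,\omega),\qquad bg=c\,e^{-q}(\eta^{[-2]}g)\qquad(g\in\operatorname{Dom}b).\tag{2.2}$$
On $\mathbb R$ we have $\overline{\xi^{[1]}}=\xi^{[2]}$ and $\overline{\eta^{[-1]}}=\eta^{[-2]}$.

A subscript $j$ on $a$, $b$ or $q$ means that the operator acts on the $j$-th variable. On $\mathcal H_n$, with the natural domains, define
$$\chi_n(\xi)=nP_na_1P_n,\qquad\chi_n'(\eta)=nP_nb_nP_n,\qquad\chi_0=\chi_0'=0.$$
These operators are symmetric and positive. The candidate observables are
$$\tilde\phi(\xi)=\phi(\xi)+\bigoplus_n\chi_n(\xi),\qquad\tilde\phi'(\eta)=\phi'(\eta)+\bigoplus_n\chi_n'(\eta)=J\tilde\phi(J\eta)J,$$
where the direct sums are algebraic. Let $\mathscr D_n=\operatorname{Dom}\chi_n(\xi)\cap\operatorname{Dom}\chi_n'(\eta)$, and let $\mathscr D$ be the algebraic direct sum of the $\mathscr D_n$.

**Theorem 2.2.** *Let $\xi\in\mathcal V_0$ and $\eta\in J\mathcal V_0$.*

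*(a) For every $n$, the space $\mathscr D_n$ is dense in $\mathcal H_n$, and for $\mu\in\{1,i,-i\}$,*
$$(\chi_n(\xi)+\mu\chi_n'(\eta))^*=\chi_n(\xi)+\bar\mu\chi_n'(\eta).$$
*In particular, $\chi_n(\xi)+\chi_n'(\eta)$ is self-adjoint on $\mathscr D_n$.*

*(b) The operators $\tilde\phi(\xi)$ and $\tilde\phi'(\eta)$ are essentially self-adjoint on $\mathscr D$, and their closures commute strongly.*

*(c) Let $\mathcal V\subset\mathcal V_0$ be total in $\mathcal H_1$ and invariant under $U_1(x,\lambda)$ for $x\in W_{\rm L}$, $\lambda\in\mathbb R$. For instance, one may take $\mathcal V=\mathcal V_0$. Let $\mathcal M$ be the von Neumann algebra generated by the closures of $\tilde\phi'(\eta)$, $\eta\in J\mathcal V$. Then $(\mathcal M,U,\Omega)$ is a Borchers triple.*

In (c), the generators are the unitaries $e^{it\tilde\phi'(\eta)}$, $t\in\mathbb R$, as the cyclicity argument requires. The parameter $t$ is not written in [13]. It is redundant when $\mathcal V$ is stable under positive multiples: replacing $\xi$ by $t\xi$ multiplies $u$ by $t^{i\zeta/\omega}$, so $\tilde\phi(t\xi)=t\tilde\phi(\xi)$ for $t>0$.

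## 3 Strong commutativity

In this section we deduce (b) and (c) from (a). We omit the arguments $\xi$ and $\eta$ when they are fixed.

### 3.1 A criterion through normal operators

**Proposition 3.1.** *Assume (a), and assume that $\langle\tilde\phi\Psi,\tilde\phi'\Psi\rangle$ is real for all $\Psi\in\mathscr D$. Then (b) holds.*

*Proof.* Let $Z_\pm=\tilde\phi\pm i\tilde\phi'$ on $\mathscr D$, and let $V=\phi-i\phi'$. The operator $V$ changes the particle number by one, and its norm on $\mathcal H_n$ is $O(\sqrt{n+1})$. Clearly $Z_-\subset Z_+^*$.

Let $\Psi\in\operatorname{Dom}Z_+^*$. For $\Phi\in\mathscr D_n$,
$$\langle(\chi_n+i\chi_n')\Phi,\Psi_n\rangle=\langle\Phi,\,Z_+^*\Psi-V(\Psi_{n-1}+\Psi_{n+1})\rangle .$$
By (a), $\Psi_n\in\mathscr D_n$ and $(Z_+^*\Psi)_n=(\chi_n-i\chi_n')\Psi_n+(V\Psi)_n$.

Let $r_L$ act on $\mathcal H_n$ as multiplication by $\max(0,1-n/L)$. Then $r_L\Psi\in\mathscr D$, and
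$$\|Z_-r_L\Psi-r_LZ_+^*\Psi\|=\|[V,r_L]\Psi\|=O(L^{-1/2}).$$
Letting $L\to\infty$ gives $Z_+^*=\overline{Z_-}$.

The reality assumption gives $\|Z_+\Psi\|=\|Z_-\Psi\|$ on $\mathscr D$. Hence $Z=\overline{Z_+}$ and $Z^*=\overline{Z_-}$ have the same domain and satisfy $\|Z\Psi\|=\|Z^*\Psi\|$ there. Thus $Z$ is normal. By the spectral theorem, its real and imaginary parts are strongly commuting self-adjoint operators, and every core of $Z$ is a core of both. On $\mathscr D$ they agree with $\tilde\phi$ and $\tilde\phi'$. ∎

On its own domain, $\tilde\phi(\xi)$ is a symmetric extension of its restriction to $\mathscr D$. It therefore has the same closure, and this closure does not depend on $\eta$.

### 3.2 Weak commutativity

Let $n\ge1$ and $\Psi\in\mathscr D_n$. For $\boldsymbol\theta=(\theta_1,\dots,\theta_{n-1})$, put
$$f(\theta)=\Psi(\theta,\boldsymbol\theta),\qquad G(\zeta)=\prod_{j=1}^{n-1}S(\zeta-\theta_j).$$
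By $S$-symmetry, $\Psi(\boldsymbol\theta,\theta)=G(\theta)f(\theta)$. Hence $f\in\operatorname{Dom}a$ and $Gf\in\operatorname{Dom}b$ for almost every $\boldsymbol\theta$. The quantity $\|f\|+\|af\|+\|b(Gf)\|$ is square integrable in $\boldsymbol\theta$.

**Lemma 3.2.** *For almost every $\boldsymbol\theta$,*
$$G\,af=c\,e^{q}\big(\xi^{[2]}G^{[1]}f\big),\qquad\bar G\,b(Gf)=c\,e^{-q}\big(\eta^{[-2]}G^{[1]}f\big).\tag{3.1}$$
*Moreover, $\xi^{[2]}\eta^{[-2]}G^{[1]}f$ is square integrable in $(\theta,\boldsymbol\theta)$.*

*Proof.* Put $w=\xi^{[2]}\eta^{[-2]}$ and $h=wf$. The functions $\xi^{[2]}$, $\eta^{[-2]}$ and $1/G$ are bounded on $|\operatorname{Im}\zeta|\le\kappa$, uniformly in $\boldsymbol\theta$. By (2.1) and (2.2), $h\in H^2(-\kappa,\kappa)$, and its norm in this space is square integrable in $\boldsymbol\theta$.

We claim that $h(\theta_j)=0$ for almost every $\boldsymbol\theta$. By $S$-symmetry in $\boldsymbol\theta$, it suffices to take $j=1$. The function $\Gamma(\theta,\boldsymbol\theta)=w(\theta_1)h(\theta)$ is $S$-symmetric in its first two variables, and $\partial_\theta\Gamma\in L^2(\mathbb R^n)$. Hence $\Gamma_s(\boldsymbol\theta)=\Gamma(\theta_1+s,\boldsymbol\theta)$ is continuous in $s$ with values in $L^2(\mathbb R^{n-1})$. For almost every $s$,
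$$\Gamma_s(\boldsymbol\theta)=S(-s)\,\Gamma_{-s}(\theta_1+s,\theta_2,\dots,\theta_{n-1}).$$
Letting $s\to0$ gives $\Gamma_0=-\Gamma_0$. Since $w\neq0$ almost everywhere, the claim follows.

For almost every $\boldsymbol\theta$, the $\theta_j$ are distinct and $w(\theta_j)\ne0$. Then $f=h/w$ is analytic near each $\theta_j$ and vanishes there. Consider $G^{[1]}$ on $-\omega\le\operatorname{Im}\zeta\le\kappa$, and $1/G^{[-1]}(\zeta)=\prod_jS(\theta_j-\zeta+i\omega)$ on $0\le\operatorname{Im}\zeta\le\omega$. Each has simple poles at the $\theta_j$ and is bounded away from these points. The zeros of $f$ cancel the poles, so
$$G^{[1]}\cdot\xi^{[2]}f\in H^2(-\omega,0),\qquad\frac{\eta^{[-2]}Gf}{G^{[-1]}}\in H^2(0,\omega),\qquad G^{[1]}h\in H^2(-\kappa,\kappa).$$

Compare the two boundary values of each of the first two functions, using (2.1), (2.2) and the bootstrap equation $G/G^{[-1]}=G^{[1]}$. This gives (3.1). The norm of the third function on $\mathbb R$ is bounded by its norms on $\mathbb R\pm i\kappa$, where $G^{[1]}$ is bounded uniformly in $\boldsymbol\theta$. This gives the last assertion. ∎

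**Proposition 3.3.** *For every $\Psi\in\mathscr D$, the number $\langle\tilde\phi\Psi,\tilde\phi'\Psi\rangle$ is real.*

*Proof.* For $n\ge1$, put
$$x_n=\xi\otimes\Psi_{n-1}+\sqrt n\,a_1\Psi_n,\qquad y_n=\Psi_{n-1}\otimes\eta+\sqrt n\,b_n\Psi_n .$$
Then $\tilde\phi\Psi=\sum_n\sqrt nP_nx_n+z\Psi$ and $\tilde\phi'\Psi=\sum_n\sqrt nP_ny_n+z'\Psi$. Lemma 2.1 with $k=n-1$ gives
$$\langle\tilde\phi\Psi,\tilde\phi'\Psi\rangle=\sum_n\langle D(\rho_n)x_n,y_n\rangle+\Sigma,$$
where
$$\Sigma=\langle z\Psi,z'\Psi\rangle+\sum_n\Big((n-1)\langle x_n,y_n\rangle+\sqrt n\langle x_n,z'\Psi_{n+1}\rangle+\sqrt n\langle z\Psi_{n+1},y_n\rangle\Big).$$

*The sum $\Sigma$ is real.* Expanding $x_n$ and $y_n$ produces nine kinds of terms. The terms $n(n-1)\langle a_1\Psi_n,b_n\Psi_n\rangle$ are real, because $a_1$ and $b_n$ commute strongly for $n\ge2$. The other eight kinds form complex conjugate pairs:
$$\begin{aligned}
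(n-1)\langle\xi\otimes\Psi_{n-1},\Psi_{n-1}\otimes\eta\rangle&=\overline{\langle z\Psi_{n-1},z'\Psi_{n-1}\rangle},\\
\langle\xi\otimes\Psi_{n-1},z'\Psi_{n+1}\rangle&=\overline{\langle z\Psi_{n+1},\Psi_{n-1}\otimes\eta\rangle},\\
\sqrt n\,\langle a_1\Psi_n,\Psi_{n-1}\otimes\eta\rangle&=\overline{\langle a_1\Psi_{n-1},z'\Psi_n\rangle}\qquad(n\ge2),\\
\sqrt n\,\langle\xi\otimes\Psi_{n-1},b_n\Psi_n\rangle&=\overline{\langle z\Psi_n,b_{n-1}\Psi_{n-1}\rangle}\qquad(n\ge2).
\end{aligned}$$

*The remaining terms.* Use the notation of Lemma 3.2 for $\Psi_n$, and put $\psi=\Psi_{n-1}(\boldsymbol\theta)$. Then $\langle D(\rho_n)x_n,y_n\rangle$ is the integral over $\boldsymbol\theta$ of
$$|\psi|^2\langle G\xi,\eta\rangle+\sqrt n\,\bar\psi\,\langle G\xi,b(Gf)\rangle+\sqrt n\,\psi\,\overline{\langle\eta,G\,af\rangle}+n\langle G\,af,b(Gf)\rangle .\tag{3.2}$$
By (3.1), (2.1) and the self-adjointness of $e^{\pm q}$,
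$$\langle G\xi,b(Gf)\rangle=c\int\xi^{[2]}\eta^{[-2]}G^{[1]}f=\langle\eta,G\,af\rangle,$$
$$\langle G\,af,b(Gf)\rangle=c^2\int\xi^{[1]}\eta^{[-2]}G^{[1]}|f|^2 .$$
So the two middle terms of (3.2) are complex conjugates. The last integrand is integrable over $\mathbb R^n$ by Lemma 3.2, and $|\Psi_n|^2$ is a symmetric function. We may therefore symmetrize it, which yields
$$\operatorname{Im}\langle\tilde\phi\Psi,\tilde\phi'\Psi\rangle=\sum_{n\ge0}\int_{\mathbb R^n}\operatorname{Im}(m_n-\ell_n)\,|\Psi_n|^2 .$$
Here
$$\ell_n=\int_{\mathbb R}\xi(\theta)\overline{\eta(\theta)}\prod_{j=1}^nS(\theta-\theta_j)\,d\theta,$$
$$m_n=c^2\sum_{k=1}^n\xi(\theta_k+i\omega)\,\eta(\theta_k-2i\omega)\prod_{j\ne k}S(\theta_k-\theta_j+i\omega).$$

*One contour shift.* The integrand of $\ell_n$ is the boundary value of
$$I(\zeta)=\xi(\zeta)\,\eta(\zeta-i\pi)\prod_{j=1}^nS(\zeta-\theta_j).$$
Its first two factors lie in $H^2(0,\pi)$, so we can move the contour to $\mathbb R+\frac{i\pi}2$. For distinct $\theta_j$ we cross simple poles at $\theta_k+i\omega$. As the residue of $S$ at $i\omega$ is $c^2/(2\pi i)$, we get
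$$\ell_n-m_n=\int_{\mathbb R+i\pi/2}I(\zeta)\,d\zeta .$$
Every factor of $I$ is real on this line, by the reality conditions on $\xi$ and $\eta$ and by unitarity and crossing. Hence $\operatorname{Im}(m_n-\ell_n)=0$ almost everywhere. ∎

Propositions 3.1 and 3.3 show that (a) implies (b).

### 3.3 The Borchers triple

**Lemma 3.4.** *Let $\xi\in\mathcal V_0$, $x\in W_{\rm L}$ and $\lambda\in\mathbb R$. Then $U_1(x,\lambda)\xi\in\mathcal V_0$, and*
$$U(x,\lambda)\,\tilde\phi(\xi)\,U(x,\lambda)^*=\tilde\phi(U_1(x,\lambda)\xi).$$

*Proof.* The field $\phi$ is covariant and $U_1^{\otimes n}$ commutes with $P_n$, so it suffices to treat $a(\xi)$. A boost translates $\xi$ and $u$ along the real axis and commutes with $q$. This settles the case of boosts.

A translation multiplies $\underline\xi$ by $h(\zeta)=e^{ip(\zeta)\cdot x/2}$. This function is bounded on the physical strip and satisfies the same reality condition as $\underline\xi$, so $h^2\xi\in\mathcal V_0$.

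On the strip $-\omega<\operatorname{Im}\zeta<0$, the functions $h^{[2]}$ and $1/h$ are bounded. The logarithms of their moduli are harmonic and $O(e^{|\operatorname{Re}\zeta|})$, and the strip has width less than $\pi$. By the Phragmén–Lindelöf principle, these logarithms are the Poisson integrals of their boundary values. Thus $h^{[2]}$ and $1/h$ are outer.

On $\mathbb R$ we have $|h|=1$ and $|1/h^{[-1]}|=|h^{[1]}|$. Hence $u/h^2$ has the inner factor and the boundary moduli prescribed for $h^2\xi$, and $a(h^2\xi)=h^2a(\xi)\bar h^2$. ∎

*Proof of (c), assuming (a).* By Lemma 3.4, conjugated with $J$, the map $\operatorname{Ad}U(x,\lambda)$ sends generators of $\mathcal M$ to generators when $x\in W_{\rm R}$. By continuity, it maps $\mathcal M$ into itself for all $x\in\overline{W_{\rm R}}$.

The subspace $\mathcal K=\overline{\mathcal M\Omega}$ reduces the closure of each $\tilde\phi'(\eta)$, $\eta\in J\mathcal V$. Suppose that $\mathcal K$ contains $\mathcal H_0,\dots,\mathcal H_n$. For $\Psi$ in the dense subspace $\operatorname{Dom}\chi_n'(\eta)$ of $\mathcal H_n$, it then contains
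$$z'^\dagger(\eta)\Psi=\tilde\phi'(\eta)\Psi-\chi_n'(\eta)\Psi-z'(\eta)\Psi.$$
These vectors are total in $\mathcal H_{n+1}$. By induction, $\Omega$ is cyclic for $\mathcal M$.

It follows that $\Omega$ is also cyclic for $J\mathcal MJ$. This algebra is generated by the $\tilde\phi(\xi)$, $\xi\in\mathcal V$, so it commutes with $\mathcal M$ by (b). Hence $\Omega$ is separating for $\mathcal M$. ∎

## 4 Self-adjointness for all particle numbers

We now prove (a). The case $n=0$ is trivial, so fix $n\ge1$. Constants may depend on $n,S,\xi,\eta$, but not on the cutoff $M>0$.

### 4.1 Symmetrization does not cancel

We use the joint functional calculus of $q_1,\dots,q_n$ and write $\mathbf 1(\cdot)$ for spectral projections. Note that $F_\sigma q_j=q_{\sigma(j)}F_\sigma$. The first lemma says that the factors $S^\sigma$ cannot move the $q_j$ far.

**Lemma 4.1.** *Let $Q$ be a real linear combination of $q_1,\dots,q_n$, and let $\sigma$ be a permutation. There is a function $\varepsilon(L)$, tending to $0$ as $L\to\infty$, such that*
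$$\|\mathbf 1(Q\ge s+L)\,S^\sigma\,\mathbf 1(Q\le s)\|\le\varepsilon(L)\qquad(s\in\mathbb R).$$

*Proof.* By regularity, $e^{\delta Q}S^\sigma e^{-\delta Q}$ is bounded for small $\delta>0$. Take $\varepsilon(L)$ to be $e^{-\delta L}$ times its norm. ∎

Only finitely many pairs $(Q,\sigma)$ occur below, so one function $\varepsilon$ serves for all of them.

Put $g(t)=\min(e^t,M)$. For every $M$ and every $L\ge0$,
$$g(t)\le e^Lg(t')\quad\text{whenever }t\le t'+L.\tag{4.1}$$

**Proposition 4.2.** *There is a constant $C$ such that $\|g(q_1)\Psi\|\le C\|P_ng(q_1)\Psi\|$ for all $\Psi\in\mathcal H_n$ and all $M$.*

*Proof.* For $1\le k\le n$, put
$$t_k=\frac{q_1+\dots+q_k}k,\qquad\Phi_k=g(t_k)\Psi,\qquad N_k=\|\Phi_k\|.$$
We want to bound $N_1$, and we shall descend to it from $N_n$.

The factors $S^\sigma$ depend only on differences of rapidities. So $t_k$ commutes with $D(\sigma)$ whenever $\sigma$ preserves $\{1,\dots,k\}$, and $\Phi_k$ is invariant under these permutations. Lemma 2.1 gives
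$$n\langle\Phi_k,P_n\Phi_1\rangle=k\langle\Phi_k,\Phi_1\rangle+(n-k)\langle\Phi_k,D(\rho_{k+1})\Phi_1\rangle.\tag{4.2}$$

*The first term on the right is large.* Let $j\le k$, and let $\sigma$ exchange $1$ and $j$. Since $\Phi_k=S^\sigma F_\sigma\Phi_k$, Lemma 4.1 with $Q=q_j-t_k$ gives
$$\|\mathbf 1(q_j\ge t_k)\Phi_k\|\le\|\mathbf 1(q_1>t_k-L)\Phi_k\|+\varepsilon(L)N_k .$$
At least one of $q_1,\dots,q_k$ is at least their mean $t_k$. Hence the left-hand sides, summed over $j\le k$, are at least $N_k$. Fix $L_0$ with $n\varepsilon(L_0)\le\frac12$. We obtain
$$N_k\le2n\,\|\mathbf 1(q_1>t_k-L_0)\Phi_k\|.$$
On this spectral region $g(q_1)\ge e^{-L_0}g(t_k)$, and $g\ge0$ everywhere. Therefore
$$\langle\Phi_k,\Phi_1\rangle=\langle\Psi,g(t_k)g(q_1)\Psi\rangle\ge\gamma N_k^2,\qquad\gamma=\frac{e^{-L_0}}{4n^2}.\tag{4.3}$$

*The second term is controlled by $N_{k+1}$.* Let $k<n$ and $\rho=\rho_{k+1}$. Then $D(\rho)\Phi_1=S^\rho X$, where $X=g(q_{k+1})F_\rho\Psi$ has norm $N_1$. Put
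$$Q=t_k-t_{k+1}=\frac{t_{k+1}-q_{k+1}}k .$$
By (4.1), and because $F_\rho$ commutes with $t_{k+1}$,
$$\|\mathbf 1(Q<L)\Phi_k\|\le e^LN_{k+1},\qquad\|\mathbf 1(Q>0)X\|\le N_{k+1}.$$
The remaining parts, $\mathbf 1(Q\ge L)\Phi_k$ and $\mathbf 1(Q\le0)X$, are covered by Lemma 4.1. Thus, for every $L>0$,
$$|\langle\Phi_k,D(\rho)\Phi_1\rangle|\le e^LN_{k+1}N_1+N_kN_{k+1}+\varepsilon(L)N_kN_1 .\tag{4.4}$$

*Descent.* Suppose the proposition is false. Then there is a sequence of pairs $(M,\Psi)$ along which $N_1=1$ and $\|P_n\Phi_1\|\to0$. By (4.3) and the Cauchy–Schwarz inequality, $N_k\le1/\gamma$ for all $k$. So the left-hand side of (4.2) tends to $0$.

For $k=n$, (4.2) and (4.3) give $N_n\to0$. If $N_{k+1}\to0$, then (4.2)–(4.4) give
$$\limsup\gamma N_k^2\le n\varepsilon(L)/\gamma\quad\text{for every }L,$$
so $N_k\to0$. Arriving at $k=1$, we contradict $N_1=1$. ∎

### 4.2 The sum of the left and right operators

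Put $a^M=\min(a,M)$ and $b^M=\min(b,M)$. On $\mathcal H_n$, define the bounded positive operators
$$A_M=nP_na_1^MP_n,\qquad B_M=nP_nb_n^MP_n.$$

**Lemma 4.3.** *There is a constant $C$ such that, for all $M$, all $\mu\in\{1,i,-i\}$ and all $\Psi\in\mathcal H_n$,*
$$\|a_1^M\Psi\|+\|b_n^M\Psi\|\le C\big(\|(A_M+\mu B_M)\Psi\|+\|\Psi\|\big).$$

*Proof.* The unitary $u^{\otimes n}$ commutes with $P_n$ and transforms $a_1^M$ into $g(q_1)$. So Proposition 4.2 gives $\|a_1^M\Psi\|\le C\|A_M\Psi\|$. Conjugating with $J$ gives $\|b_n^M\Psi\|\le C\|B_M\Psi\|$.

It remains to separate $A_M$ from $B_M$. By Lemma 2.1,
$$\langle B_M\Psi,A_M\Psi\rangle=n(n-1)\langle b_n^M\Psi,a_1^M\Psi\rangle+n\langle b_n^M\Psi,S^{\rho_n}a_n^MF_{\rho_n}\Psi\rangle .$$
The first term on the right is nonnegative. For the second, regard $u$ and $v$ as functions of $\theta_n$. The product $vS^{\rho_n}\bar u$ has a bounded analytic continuation to $0<\operatorname{Im}\theta_n<\omega/2$. Hence
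$$b_n^{1/2}S^{\rho_n}a_n^{1/2}=\bar v\,e^{-q_n/2}\big(vS^{\rho_n}\bar u\big)e^{q_n/2}u$$
is bounded on $\operatorname{Dom}a_n^{1/2}$. Replacing $a,b$ by $a^M,b^M$ multiplies this operator by contractions on both sides. The modulus of the second term is therefore at most
$$C\,\|(b_n^M)^{1/2}\Psi\|\,\|(a_1^M)^{1/2}\Psi\|\le C\,\|\Psi\|\big(\|A_M\Psi\|+\|B_M\Psi\|\big).$$
Since $\operatorname{Re}\mu\ge0$, we conclude that
$$\|(A_M+\mu B_M)\Psi\|^2\ge\|A_M\Psi\|^2+\|B_M\Psi\|^2-2C\|\Psi\|\big(\|A_M\Psi\|+\|B_M\Psi\|\big).$$
This bounds $\|A_M\Psi\|+\|B_M\Psi\|$ by a constant times $\|(A_M+\mu B_M)\Psi\|+\|\Psi\|$. ∎

*Proof of (a).* Let $T_\mu=\chi_n+\mu\chi_n'$ on $\mathscr D_n$. We first show that $1+T_\mu$ is surjective.

Let $\Phi\in\mathcal H_n$. The bounded operator $1+A_M+\mu B_M$ has real part at least $1$. So there is $\Psi_M\in\mathcal H_n$ with
$$(1+A_M+\mu B_M)\Psi_M=\Phi,\qquad\|\Psi_M\|\le\|\Phi\|.\tag{4.5}$$
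By Lemma 4.3, the vectors $a_1^M\Psi_M$ and $b_n^M\Psi_M$ are bounded uniformly in $M$. Along some sequence $M\to\infty$, the vectors $\Psi_M$, $a_1^M\Psi_M$ and $b_n^M\Psi_M$ therefore converge weakly, say to $\Psi$, $X$ and $Y$.

For $\Xi\in\operatorname{Dom}a_1$ we have $a_1^M\Xi\to a_1\Xi$ in norm, so
$$\langle\Xi,X\rangle=\lim\langle a_1^M\Xi,\Psi_M\rangle=\langle a_1\Xi,\Psi\rangle .$$
As $a_1$ is self-adjoint, $\Psi\in\operatorname{Dom}a_1$ and $a_1\Psi=X$. In the same way, $\Psi\in\operatorname{Dom}b_n$ and $b_n\Psi=Y$. Thus $\Psi\in\mathscr D_n$, and the weak limit of (4.5) is $(1+T_\mu)\Psi=\Phi$.

If $\Phi\perp\mathscr D_n$, write $\Phi=(1+T_1)\Psi$. Then $0=\langle\Psi,\Phi\rangle\ge\|\Psi\|^2$, so $\Phi=0$. Hence $\mathscr D_n$ is dense.

Finally, $1+T_\mu^*$ is injective because $1+T_\mu$ is surjective. It extends the surjective operator $1+T_{\bar\mu}$, so the two coincide. ∎

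This completes the proof of Theorem 2.2.

## 5 Outlook

Theorem 2.2 provides Borchers triples for all the scattering functions of Section 2.2, including those of the Bullough–Dodd model. It does not show that the intersections of wedge algebras, which represent bounded regions, are nontrivial. For S-matrices without poles, that question was approached through modular nuclearity [9], and it is the natural next problem here.

## References

[1] H. Brezis, M. G. Crandall, A. Pazy, Perturbations of nonlinear maximal monotone sets in Banach space, *Comm. Pure Appl. Math.* **23** (1970), 123–144.

[2] D. Cadamuro, Y. Tanimoto, Wedge-local fields in integrable models with bound states, *Comm. Math. Phys.* **340** (2015), 661–697, arXiv:1502.01313.

[3] J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* **34** (1973), 251–270.

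[4] W. Driessler, J. Fröhlich, The reconstruction of local observable algebras from the Euclidean Green's functions of relativistic quantum field theory, *Ann. Inst. H. Poincaré Sect. A* **27** (1977), 221–236.

[5] M. Falconi, Self-adjointness criterion for operators in Fock spaces, arXiv:1405.6570.

[6] J. Ginibre, G. Velo, Renormalization of a quadratic interaction in the Hamiltonian formalism, *Comm. Math. Phys.* **18** (1970), 65–81.

[7] G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, *Comm. Math. Phys.* **132** (1990), 73–101.

[8] G. Lechner, Polarization-free quantum fields and interaction, *Lett. Math. Phys.* **64** (2003), 137–154.

[9] G. Lechner, Construction of quantum field theories with factorizing S-matrices, *Comm. Math. Phys.* **277** (2008), 821–860.

[10] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, New York, 1987.

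[11] B. Schroer, Modular wedge localization and the $d=1+1$ formfactor program, *Ann. Physics* **275** (1999), 190–223.

[12] Y. Tanimoto, Self-adjointness of bound state operators in integrable quantum field theory, arXiv:1508.06402.

[13] Y. Tanimoto, Bound state operators and wedge-locality in integrable quantum field theories, *SIGMA* **12** (2016), 100, 39 pages, arXiv:1602.04696.
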